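\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{times}
\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{Def}{Definition}[section]
\newenvironment{definition}{\begin{Def} \rm}{\end{Def}}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{proposition}[Def]{Proposition}
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{example}[Def]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Naturals}{{\mathbb N}}
\newcommand{\Rationals}{{\mathbb Q}}
\newcommand{\Reals}{{\mathbb R}}
\newcommand{\Cl}{{\mathcal C}}
\newcommand{\oc}{^\perp}
\newcommand{\occ}{^{\perp\perp}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Orthomodular spaces of a third kind}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\parindent0pt\parskip1ex

\noindent A Hermitian space is orthomodular if each orthoclosed subspace and its orthogonal complement add up to the whole space. Two kinds of infinite-dimensional examples are known: the classical Hilbert spaces and the spaces over valued fields that go back to Keller. In both cases, Parseval's identity holds with respect to an absolute value or a Krull valuation.

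We show that this list is not exhaustive. With each infinite complete Boolean algebra, we associate an orthomodular space in which Parseval's identity fails for every absolute value and every valuation of the scalar field. Such spaces exist in each characteristic, and there are positive definite ones over ordered fields.

Moreover, the orthogonal dimension of an orthomodular space turns out not to be well defined. For any infinite cardinal $\kappa$, there is an example whose maximal orthogonal sets have precisely the cardinalities from $\aleph_0$ to $\kappa$. Finally, every complete Boolean algebra is a block of the subspace lattice of an orthomodular space, and such a lattice need not carry any $\sigma$-additive state.

{\it Keywords:} Orthomodular space; Keller's space; semiunitary map; orthogonal dimension; Boolean subalgebra; Baire category

{\it MSC:} 06C15; 81P10; 46S10; 11E39

\end{abstract}

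\section{Introduction}
\label{sec:Introduction}

The lattice-theoretic approach to quantum mechanics, begun by Birkhoff and von Neumann \cite{BiNe} and developed by Piron \cite{Pir}, tries to derive the Hilbert space from assumptions on yes-no experiments. What the usual axioms yield is an {\it orthomodular space}: a linear space over an involutive skew field, with a Hermitian form for which the projection theorem holds. Axioms on the bare orthogonality relation lead to the same structures \cite{LiVe}. To know how much these axioms achieve, we therefore need to know which orthomodular spaces there are.

In finite dimensions, every anisotropic form qualifies. In infinite dimensions, the condition is so restrictive that the real, complex, and quaternionic Hilbert spaces were for a long time the only examples. In 1980, Keller found a further one \cite{Kel1}, over a field that is complete with respect to a valuation of infinite rank. Gross and K\"unzi extended his method to a large class of spaces \cite{GrKu}, which have since been studied as a part of non-Archimedean functional analysis \cite{OcSc}. In the other direction, Sol\`er proved that an orthomodular space with an infinite orthonormal sequence is a Hilbert space \cite{Sol}.

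The case that no such sequence exists has remained obscure. Some results on arbitrary orthomodular spaces are contained in Gross's report \cite{Gro}. In his survey, Holland asks what can be said about them and answers that very little is known \cite[Section~1]{Hol}. As far as we are aware, all examples in the literature are still of the two kinds mentioned, and they are orthomodular for a common reason: Fourier series converge with respect to an absolute value or a valuation. We will call a space with this property {\it of valued type}. The basic question is thus whether every infinite-dimensional orthomodular space is of valued type. An affirmative answer would extend Sol\`er's theorem to the general case. It would also imply that any two maximal orthogonal sets have the same cardinality, so that there would be an orthogonal dimension.

We show that the answer is negative and that even the latter consequence fails. For each infinite cardinal $\kappa$, we construct an orthomodular space that is not of valued type and that has maximal orthogonal sets of all infinite cardinalities up to $\kappa$. In particular, non-classical orthomodular spaces can contain arbitrarily large orthogonal sets. The lattices of the new spaces differ from the known ones in further respects. Harding and Kornell have shown that Keller's construction leads to a lattice all of whose blocks are atomic \cite{HaKo}, whereas we obtain every complete Boolean algebra as a block. Keller has described the $\sigma$-additive measures for a class of his spaces \cite{Kel2}, whereas one of ours has no non-zero measure of this kind.

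Paseka and Vetterlein \cite{PaVe} describe orthogonality-preserving maps by semiunitary maps together with valuation rings of the scalar field. A symmetry of the orthogonality relation may move the scalars, and hence it may move a valuation ring. Such symmetries occur in our construction. The finitary permutations of $\Naturals$ act semiunitarily on Keller's space, but they do not preserve its valuation. We let them also permute the factors of a topological product and we take as vectors the equivariant maps from this product to Keller's space. Thanks to a zero-one law, the equivariant scalar maps form a field.

Several ingredients are borrowed. Lemmas~\ref{lem:types} and~\ref{lem:projection} are in substance Keller's argument \cite{Kel1,GrKu}. Lemma~\ref{lem:zero-one} is a category version of the Hewitt--Savage law \cite{HeSa}. Working with maps modulo meagre sets is a concrete form of Boolean-valued analysis \cite{Tak}. The closest precedent for our result on the dimension is due to Ozawa, who used the collapse of cardinals to show that the cardinal attached to a homogeneous AW*-algebra is not unique \cite{Oza}; cf.\ also \cite{Slv}. In his case, the scalars form a commutative ring with many idempotents. In ours, they form a field.

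The material is arranged in the following way. Section~\ref{sec:Orthomodular-spaces} contains the definitions and two facts on spaces of valued type. In Section~\ref{sec:Keller}, we review Keller's space and describe its symmetries. The new spaces are constructed in Section~\ref{sec:Equivariant}, and their bases and blocks are the subject of Section~\ref{sec:Bases}. In Section~\ref{sec:Parseval}, we show that they are not of valued type and we state the main theorem. Section~\ref{sec:Conclusion} lists what is left open.

\section{Orthomodular spaces}
\label{sec:Orthomodular-spaces}

A {\it Hermitian space} is a linear space $E$ over a skew field $K$ with an involution, together with an anisotropic Hermitian form $(\cdot,\cdot)$. In all the spaces that we construct, $K$ is commutative and the involution is the identity, so that the form is symmetric and bilinear. For $A \subseteq E$, we let $A\oc$ be the set of vectors orthogonal to all elements of $A$. The subspaces $U$ with $U = U\occ$ are called {\it orthoclosed} and form a complete ortholattice $\Cl(E)$.

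\begin{definition}
A Hermitian space $E$ is {\it orthomodular} if $E = U + U\oc$ for every $U \in \Cl(E)$.
\end{definition}

In this case, the lattice $\Cl(E)$ is orthomodular and the join of two orthogonal elements is their sum. Moreover, each $U \in \Cl(E)$ is itself an orthomodular space, whose lattice is the interval of $\Cl(E)$ below $U$. For these standard facts, see \cite{MaMa,Hol}.

An {\it orthogonal set} consists of pairwise orthogonal non-zero vectors, and similarly for sequences. By a {\it basis}, we always mean a maximal orthogonal set. An infinite-dimensional space has no finite basis. As in \cite{PaVe}, the {\it rank} is the supremum of the cardinalities of the orthogonal sets.

\begin{definition} \label{def:valued-type}
An orthomodular space $E$ over $K$ is {\it of valued type} if there is an absolute value or a Krull valuation on $K$ with respect to which
\begin{equation} \label{fml:Parseval}
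(x,x) \;=\; \sum_{i=1}^\infty \, (x,f_i)(f_i,f_i)^{-1}(f_i,x)
\end{equation}
for every orthogonal sequence $f_1, f_2, \ldots$ and every $x \in \{f_1, f_2, \ldots\}\occ$.
\end{definition}

In this context, we write both absolute values and valuations multiplicatively, as $|\cdot|$. The order topology of an ordered field is covered as well, because it is induced either by an absolute value or by the natural valuation.

\begin{example}
The Hilbert spaces are of valued type, and so are the spaces of Keller and of Gross and K\"unzi {\rm \cite{Kel1,GrKu}}. Indeed, each of them carries a norm topology, defined by $|(x,x)|$, in which the closure of a subspace $U$ is $U\occ$ and the partial sums $x_m$ of a Fourier series are best approximations. Hence $(x - x_m, x - x_m) \to 0$, which is {\rm (\ref{fml:Parseval})}.
\end{example}

For spaces of valued type, the familiar proof of the invariance of the dimension goes through.

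\begin{proposition}
Any two bases of an infinite-dimensional orthomodular space of valued type have the same cardinality.
\end{proposition}

\begin{proof}
Let $A$ be a basis and $x$ a vector. Put $\tau_f = (x,f)(f,f)^{-1}(f,x)$ and $A_x = \{ f \in A \colon \tau_f \neq 0 \}$. For any distinct $f_1, f_2, \ldots \in A_x$, we may apply (\ref{fml:Parseval}) to the projection of $x$ onto $\{f_1, f_2, \ldots\}\occ$ and we get $\tau_{f_i} \to 0$. If $A_x$ is infinite, fix one such sequence. Then the sets $\{ f \in A_x \colon |\tau_f| \geq |\tau_{f_i}| \}$ are finite and cover $A_x$. Thus $A_x$ is countable. For any further basis $A'$, we have $A = \bigcup_{x \in A'} A_x$, and the assertion follows by symmetry.
\end{proof}

Furthermore, the property depends only on the ortholattice.

\begin{lemma} \label{lem:invariance}
Let $E$ and $E'$ be infinite-dimensional orthomodular spaces such that $\Cl(E)$ and $\Cl(E')$ are isomorphic ortholattices. If $E$ is of valued type, then so is $E'$.
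\end{lemma}

\begin{proof}
We use the fundamental theorem of projective geometry and the fact that a form is determined by its orthogonality relation up to a factor; see, e.g., \cite{FaFr}. They provide an isomorphism $\varrho$ of the skew fields, a $\varrho$-semilinear bijection $\varphi \colon E \to E'$, and a scalar $\lambda \neq 0$ such that $(\varphi x, \varphi y) = \varrho((x,y)) \lambda$ for all $x, y \in E$. On passing to $E'$, the left side and each summand of (\ref{fml:Parseval}) are transformed by $\alpha \mapsto \varrho(\alpha)\lambda$. Hence it suffices to transfer $|\cdot|$ along $\varrho$.
\end{proof}

\section{Keller's space and its semiunitary symmetries}
\label{sec:Keller}

We fix a countable field $k$, possibly finite, and we put $\Naturals = \{1, 2, \ldots\}$.

Let $\Gamma$ be the free abelian group on $\gamma_1, \gamma_2, \ldots$, an element being positive if its last non-zero coefficient is positive. The subgroups $\Gamma_m$ generated by $\gamma_1, \ldots, \gamma_m$ are convex and bounded, and their union is $\Gamma$. We write $\gamma > \Gamma_m$ if $\gamma$ exceeds all elements of $\Gamma_m$. A sequence tends to $\infty$ if and only if, for each $m$, it is eventually $> \Gamma_m$.

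On the countable field $F = k(X_1, X_2, \ldots)$, we define an additively written valuation $v$ as follows. The monomial $\prod_n X_n^{i_n}$ has the value $\sum_n i_n \gamma_n$, and the value of a polynomial is the least value of a monomial occurring in it. Let $L$ be the completion of $F$; its value group is again $\Gamma$. {\it Keller's space} is
\[ H \;=\; \{ x = (x_n)_n \in L^\Naturals \colon 2v(x_n) + \gamma_n \to \infty \},
\qquad (x,y) \;=\; \sum_n x_n y_n X_n. \]
We put $\nu(x) = \min_n \, (2v(x_n) + \gamma_n)$. The $\gamma_n$ are distinct modulo $2\Gamma$, hence for $x \neq 0$ the minimum is attained at exactly one index. We call this index the {\it type} of $x$. The zero vector has no type.

The subgroups $\{ x \colon \nu(x) > \Gamma_m \}$ form a base of neighbourhoods of $0$ for a linear topology on $H$. Both $L$ and $H$ are complete, metrisable, and separable. The type is locally constant, since $\nu(y-x) > \nu(x)$ implies that $x$ and $y$ have the same type.

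\begin{lemma} \label{lem:types}
For non-zero $x, y \in H$, we have $2v((x,y)) \geq \nu(x) + \nu(y)$, and equality holds if $x$ and $y$ have the same type. In particular, the form is continuous and anisotropic, $v((x,x)) = \nu(x)$, and vectors of the same type are never orthogonal.
\end{lemma}

\begin{proof}
We have $2v(x_n y_n X_n) = (2v(x_n) + \gamma_n) + (2v(y_n) + \gamma_n) \geq \nu(x) + \nu(y)$, with equality exactly if $n$ is the type of both $x$ and $y$.
\end{proof}

\begin{lemma} \label{lem:projection}
Let $W$ be the topological closure of the linear hull of $u_1, u_2, \ldots \in H$. Then $H = W \oplus W\oc$. The projection of $x \in H$ onto $W$ is a Borel function of $(x, u_1, u_2, \ldots)$.
\end{lemma}

\begin{proof}
Let $p(x,f) = \frac{(x,f)}{(f,f)} f$ for $f \neq 0$, and $p(x,0) = 0$. This is a Borel function, and $\nu(p(x,f)) \geq \nu(x)$ by Lemma~\ref{lem:types}. The vectors $f_j = u_j - \sum_{i<j} p(u_j,f_i)$ are pairwise orthogonal and have the same linear hull as the $u_j$.

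Let $x \neq 0$ and let $m$ be large enough that $\nu(x) \in \Gamma_m$. The non-zero vectors among the $p(x,f_j)$ have distinct types, so that at most $m$ of them have a type $\leq m$. For the others, $\nu(p(x,f_j))$ is not in $\Gamma_m$ and is at least $\nu(x)$, hence it is $> \Gamma_m$. Therefore $\sum_j p(x,f_j)$ converges to some $y \in W$. Since $x - y$ is orthogonal to each $f_j$, it lies in $W\oc$. Finally, $y$ is a pointwise limit of Borel functions of the data.
\end{proof}

Let $G$ be the countable group of those permutations of $\Naturals$ that move only finitely many elements. It acts on $F$ by the $k$-automorphisms given by $\pi(X_n) = X_{\pi(n)}$.

\begin{lemma} \label{lem:action}
The action of $G$ extends to an action on $L$ by continuous automorphisms. Moreover, $(\pi x)_{\pi(n)} = \pi(x_n)$ defines an action on $H$ by continuous additive maps such that
\[ \pi(\alpha x) = \pi(\alpha) \, \pi x, \qquad (\pi x, \pi y) = \pi((x,y)) \]
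for $\alpha \in L$ and $x, y \in H$.
\end{lemma}

\begin{proof}
Assume that $\pi$ fixes all $n > m$. Then $\pi$ does not change the class of the value of a monomial in the ordered group $\Gamma / \Gamma_m$. Hence $v(\pi(\alpha)) - v(\alpha) \in \Gamma_m$ for all non-zero polynomials $\alpha$ and thus for all non-zero $\alpha \in F$. It follows that $\pi$ extends continuously to $L$, where the same relation holds. As also $\gamma_{\pi(n)} - \gamma_n \in \Gamma_m$ for all $n$, we get $\pi x \in H$ and $\nu(\pi x) - \nu(x) \in \Gamma_m$ for non-zero $x \in H$. The two formulas are verified term by term.
\end{proof}

Thus $G$ acts by semiunitary maps. They preserve the topology but not the valuation ring: the transposition of $1$ and $2$ maps $X_2/X_1$, which has a positive value, to its inverse.

The vectors
\[ s_j \;=\; (X_1^j, X_2^j, X_3^j, \ldots), \qquad j \geq 0, \]
belong to $H$ and are fixed by $G$. We write $s$ for $s_0 = (1, 1, \ldots)$.

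\begin{lemma} \label{lem:total}
The vectors $s_0, s_1, \ldots$ are linearly independent, and no non-zero vector of $H$ is orthogonal to all of them.
\end{lemma}

\begin{proof}
The independence holds because a non-zero polynomial over $L$ cannot vanish at all $X_n$. Let $z$ be orthogonal to all $s_j$. Then $\sum_n z_n X_n \, q(X_n) = 0$ for every $q \in L[T]$. Assume that $z_i \neq 0$. We choose $m \geq i$ such that $v(z_i), \nu(z) \in \Gamma_m$ and we take $q = \prod_{n \leq m, \, n \neq i} (T - X_n)$. The $i$-th summand then has a value in $\Gamma_m$, and the other summands with $n \leq m$ vanish. For $n > m$, we have $v(q(X_n)) \geq 0$ and hence
\[ 2v(z_n X_n \, q(X_n)) \;\geq\; \nu(z) + \gamma_n \;>\; \Gamma_m. \]
Thus the sum is not $0$, a contradiction.
\end{proof}

\section{Spaces of equivariant maps}
\label{sec:Equivariant}

Let $B$ be a complete Boolean algebra, always with $0 \neq 1$. We write $b'$ for the complement of $b$ and we identify the elements of $B$ with the clopen subsets of its Stone space $Y$. The product $\Omega = Y^\Naturals$ is a compact Hausdorff space, hence none of its non-empty open subsets is meagre. For $d_1, \ldots, d_r \in B$, we put
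\[ [d_1, \ldots, d_r] \;=\; \{ \omega \in \Omega \colon \omega_1 \in d_1, \ldots, \omega_r \in d_r \}, \]
and we call this set a {\it box} if it is non-empty. The boxes form a base of the topology. By appending entries $1$, we can make $r$ as large as we wish.

``Almost all'' will mean all up to a meagre set. We call a subset of $\Omega$ {\it measurable} if it has the Baire property, that is, if it differs from an open set by a meagre set. The measurable sets form a $\sigma$-algebra, and each non-meagre measurable set contains almost all points of some box. We also need Banach's category theorem: if a set has a meagre intersection with each member of a family of open sets, then also with their union. See \cite{Oxt} for these facts.

Let $R$ and $M$ consist of the measurable maps from $\Omega$ to $L$ and to $H$, respectively, where we identify maps that agree almost everywhere. Since $L$ and $H$ are separable and metrisable, a Borel function of countably many measurable maps is measurable. In particular, $R$ is a commutative ring, which contains $F$ as a subfield of constants, and $M$ is an $R$-module. The pointwise form on $M$ takes values in $R$, and $(x,x) = 0$ implies $x = 0$. For $A \subseteq M$, we put
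\[ A^\circ \;=\; \{ x \in M \colon (x,a) = 0 \text{ for all } a \in A \}. \]

The projection theorem carries over to $M$. As $A$ may be uncountable, we cannot simply argue pointwise; we first have to select one map for each type.

\begin{proposition} \label{prop:module}
For any $A \subseteq M$, we have $M = A^{\circ\circ} \oplus A^\circ$.
\end{proposition}

\begin{proof}
We may assume that $A$ is an $F$-linear subspace. Let us say that $x \in M$ is {\it locally in $A$} if each non-empty open set has a non-empty open subset on which $x$ agrees almost everywhere with some element of $A$. These maps form an $F$-linear space.

For $n \in \Naturals$, we choose a maximal family of pairwise disjoint non-empty open sets $O_i$ such that, for each $i$, some $a_i \in A$ has type $n$ almost everywhere on $O_i$. Let $u_n$ be equal to $a_i$ on $O_i$, and to $0$ outside $\bigcup_i O_i$. By Banach's category theorem, $u_n$ is measurable. It is locally in $A$, because an open set either meets some $O_i$ or is a set on which $u_n$ vanishes. Let $W(\omega)$ be the topological closure of the $L$-linear hull of $u_1(\omega), u_2(\omega), \ldots$. We need three observations.

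(a) If $z \in A^\circ$, then $z(\omega) \in W(\omega)\oc$ for almost all $\omega$.

Proof of (a): Otherwise some $(z,u_n)$ is non-zero almost everywhere on a box. On a non-empty open subset of this box, $u_n$ agrees almost everywhere with an element of $A$. This contradicts $z \in A^\circ$.

(b) Let $x$ be locally in $A$ and let $n \in \Naturals$. For almost all $\omega$, if $x(\omega)$ has type $n$, then so has $u_n(\omega)$.

Proof of (b): Otherwise there is a non-empty open set $O$ such that, almost everywhere on $O$, $x$ has type $n$ and $u_n$ has not. Shrinking $O$, we may assume that $x$ agrees almost everywhere on $O$ with an element of $A$. But $O$ is disjoint from each $O_i$, in contradiction to the maximality of the family.

(c) If $a \in A$, then $a(\omega) \in W(\omega)$ for almost all $\omega$.

Proof of (c): The set $S$ of $F$-linear combinations of $a, u_1, u_2, \ldots$ is countable. Hence, for almost all $\omega$, the implication in (b) holds simultaneously for all $x \in S$ and all $n$. Assume that $a(\omega) \notin W(\omega)$ for such an $\omega$. By Lemma~\ref{lem:projection}, there is a $w \in W(\omega)$ such that $z = a(\omega) - w$ is a non-zero element of $W(\omega)\oc$. Let $n$ be the type of $z$. As $F$ is dense in $L$, $z$ is a limit of vectors $x(\omega)$ with $x \in S$, and one of them has type $n$. Hence $u_n(\omega)$ has type $n$. But $u_n(\omega)$ is orthogonal to $z$, in contradiction to Lemma~\ref{lem:types}.

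Now let $x \in M$ and let $y(\omega)$ be the projection of $x(\omega)$ onto $W(\omega)$. Then $y \in M$ by Lemma~\ref{lem:projection}. We have $y \in A^{\circ\circ}$ by (a) and $x - y \in A^\circ$ by (c). The sum is direct because the form is anisotropic.
\end{proof}

The ring $R$ is not in general a field, and this is where the symmetries come in. We let $G$ act on $\Omega$ by $(\pi\omega)_{\pi(n)} = \omega_n$, and on $R$ and $M$ by
\[ (\pi \cdot x)(\omega) \;=\; \pi(x(\pi^{-1}\omega)). \]
By Lemma~\ref{lem:action}, the action is additive and we have $\pi \cdot (\alpha x) = (\pi \cdot \alpha)(\pi \cdot x)$ as well as $(\pi \cdot x, \pi \cdot y) = \pi \cdot (x,y)$.

\begin{definition}
We denote by $K_B$ and $E_B$ the sets of $G$-fixed elements of $R$ and $M$, respectively. That is, they consist of the measurable maps $x$ such that $x(\pi\omega) = \pi(x(\omega))$ for all $\pi \in G$ and almost all $\omega$.
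\end{definition}

Thus $K_B$ is a ring containing $k$, and $E_B$ is a $K_B$-module with an anisotropic $K_B$-valued form. The vectors $s_j$, regarded as constant maps, belong to $E_B$.

\begin{lemma} \label{lem:zero-one}
Let $S \subseteq \Omega$ be measurable.
\begin{enumerate}[{\rm(1)}]
\item If $S$ is, up to meagre sets, invariant under all $\pi \in G$ with $\pi(1) = 1$, then there is a unique $b \in B$ such that $S$ differs from $[b]$ by a meagre set.
\item If $S$ is, up to meagre sets, invariant under $G$, then $S$ or $\Omega \setminus S$ is meagre.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume that $S$ contains almost all points of a box $[d, d_2, \ldots, d_r]$. The union of the images of this box under the permutations fixing $1$ is open and dense in $[d]$, since we can move the indices $2, \ldots, r$ beyond any given bound. Hence $S$ contains almost all points of $[d]$.

Let $b$ be the join of all $d$ arising in this way. The union of the corresponding sets $[d]$ is open and dense in $[b]$. By Banach's category theorem, $[b] \setminus S$ is therefore meagre. If $S \setminus [b]$ were not meagre, it would contain almost all points of a box, which by the definition of $b$ would be a subset of $[b]$. This is absurd. The uniqueness holds because boxes are not meagre.

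(2) By (1) and the invariance under the transposition of $1$ and $2$, there is a $b$ such that $S$ differs by meagre sets from both $[b]$ and $[1,b]$. Hence $[b,b']$ is meagre, which means that $b = 0$ or $b = 1$.
\end{proof}

\begin{theorem} \label{thm:orthomodular}
$K_B$ is a field and $E_B$ is an infinite-dimensional orthomodular space over $K_B$. Moreover, $(x,x) \neq (y,y)$ for any orthogonal non-zero vectors $x, y \in E_B$.
\end{theorem}

\begin{proof}
Let $\alpha \in K_B$ be non-zero. By Lemma~\ref{lem:zero-one}(2), $\alpha(\omega) \neq 0$ for almost all $\omega$. The pointwise inverse of $\alpha$ is measurable and fixed by $G$. Hence $K_B$ is a field and $E_B$ is a Hermitian space. By Lemma~\ref{lem:total}, the $s_j$ are linearly independent over $K_B$.

Let $U \in \Cl(E_B)$ and $x \in E_B$. By Proposition~\ref{prop:module}, $x = y + z$ for unique $y \in U^{\circ\circ}$ and $z \in U^\circ$. As $G$ fixes each element of $U$ and preserves orthogonality, it leaves $U^\circ$ and $U^{\circ\circ}$ invariant. By the uniqueness, $y$ and $z$ are fixed by $G$ and hence belong to $E_B$. Now $U\oc = U^\circ \cap E_B$, so that $z \in U\oc$ and $y \in U\occ = U$.

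Finally, a non-zero vector $x$ is non-zero almost everywhere, because $(x,x)$ is invertible. If $x$ and $y$ are non-zero and orthogonal, then $x(\omega)$ and $y(\omega)$ have different types for almost all $\omega$. Hence $(x,x)(\omega)$ and $(y,y)(\omega)$ have different values.
\end{proof}

\begin{proposition} \label{prop:order}
If $k = \Rationals$, then $K_B$ can be ordered such that $E_B$ is positive definite.
\end{proposition}

\begin{proof}
For each non-zero $\alpha \in L$, there are a unique $c \in \Rationals \setminus \{0\}$ and a unique monomial $\xi$ with integer exponents such that $v(\alpha - c\xi) > v(\alpha)$. Declaring $\alpha$ to be positive if $c > 0$, we make $L$ into an ordered field. If $x \in H$ has type $n$, then $(x,x)$ has the same sign as $x_n^2 X_n$ and is hence positive.

Choose an ultrafilter of measurable sets that contains no meagre set. We let $\alpha \in K_B$ be positive if $\{ \omega \colon \alpha(\omega) > 0 \}$ belongs to the ultrafilter. The positive elements are closed under sums and products. As a non-zero $\alpha$ is non-zero almost everywhere, exactly one of $\alpha$ and $-\alpha$ is positive. For any non-zero $x \in E_B$, $(x,x)$ is positive almost everywhere and hence positive.
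\end{proof}

\section{Bases and blocks}
\label{sec:Bases}

We next locate $B$ inside $\Cl(E_B)$. For $x \in E_B$, let $x_n(\omega)$ be the $n$-th coordinate of $x(\omega)$. Lemma~\ref{lem:zero-one}(1) applies to $\{ \omega \colon x_1(\omega) \neq 0 \}$ and yields an element of $B$, which we denote by $\supp x$. Using the transposition of $1$ and $n$, we see that, for all $n$ and almost all $\omega$,
\[ x_n(\omega) \neq 0 \quad\text{if and only if}\quad \omega_n \in \supp x. \]
For $b \in B$, we define
\[ (D_b x)_n(\omega) \;=\; \begin{cases} x_n(\omega) & \text{if $\omega_n \in b$,} \\ 0 & \text{otherwise.} \end{cases} \]
Then $D_b x$ is measurable, being the pointwise limit of its truncations to finitely many coordinates, and it is again fixed by $G$. Hence $D_b$ is a linear map of $E_B$ to itself. It satisfies $(D_b x, y) = (x, D_b y)$, and we have
\[ D_b D_c = D_{b \wedge c}, \qquad D_b + D_{b'} = \text{id}, \qquad \supp D_b x = b \wedge \supp x. \]
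In particular, $\supp D_b s = b$. The image of $D_b$ is
\[ E(b) \;=\; \{ x \in E_B \colon \supp x \leq b \}. \]

\begin{lemma} \label{lem:embedding}
The map $b \mapsto E(b)$ is an ortholattice embedding of $B$ into $\Cl(E_B)$ that preserves arbitrary meets and joins.
\end{lemma}

\begin{proof}
$E_B$ is the orthogonal sum of $E(b)$ and $E(b')$, hence $E(b)\oc = E(b')$. The description by supports shows that $E(\bigwedge_i b_i) = \bigcap_i E(b_i)$, and joins are obtained by complementation. The injectivity follows from $\supp D_b s = b$.
\end{proof}

The Boolean algebra provides large orthogonal sets, whereas the vectors $s_j$ provide small bases.

\begin{proposition} \label{prop:bases}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}[{\rm(1)}]
\item Every $U \in \Cl(E_B)$ has a basis that is at most countable.
\item If $B$ contains $\kappa$ pairwise disjoint non-zero elements, then $E_B$ has a basis of cardinality $\kappa$.
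\item If $Y$ has a dense subset of cardinality at most $\kappa$, then the rank of $E_B$ is at most $\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We orthogonalise the projections of $s_0, s_1, \ldots$ onto $U$ by the Gram--Schmidt process, omitting zero vectors. If $u \in U$ is orthogonal to the resulting set, then $u$ is orthogonal to each $s_j$. By Lemma~\ref{lem:total}, $u(\omega) = 0$ for almost all $\omega$.

(2) If $b_i$, $i < \kappa$, are pairwise disjoint and non-zero, then the vectors $D_{b_i} s$ form an orthogonal set of cardinality $\kappa$. By (1), its orthogonal complement has an at most countable basis. The union of the two sets is a basis of $E_B$.

(3) Also $\Omega$ has a dense subset $Q$ of cardinality at most $\kappa$. For each member $x$ of an orthogonal set, we choose an $n \in \Naturals$, a box on which $x$ has type $n$ almost everywhere, and a point $q \in Q$ in this box. By Lemma~\ref{lem:types}, the boxes of distinct members with the same $n$ are disjoint. Hence $x \mapsto (n,q)$ is injective.
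\end{proof}

A {\it block} of an orthomodular lattice is a maximal Boolean subalgebra. The blocks of a complete orthomodular lattice are complete. For the lattices of orthomodular spaces, there is no further restriction.

\begin{theorem} \label{thm:blocks}
Every complete Boolean algebra $B$ is isomorphic to a block of $\Cl(E')$ for some orthomodular space $E'$. If $B$ is atomless, we may take $E' = E_B$.
\end{theorem}

\begin{proof}
Let $E'$ consist of those $x \in E_B$ such that, for each atom $a$ of $B$, $D_a x$ is a multiple of $D_a s$. This is the orthogonal complement of the union of the sets $E(a) \cap \{D_a s\}\oc$, hence $E'$ is an orthomodular space. It contains $s$ and is invariant under all $D_b$. As in Lemma~\ref{lem:embedding}, $b \mapsto D_b E' = E(b) \cap E'$ is therefore an embedding of $B$ into $\Cl(E')$.

Let $U \in \Cl(E')$ commute with each $D_b E'$. We have to show that $U$ is in the image of the embedding. For every $b$, we have $U = (U \cap D_b E') + (U \cap D_{b'} E')$ and hence $D_b U \subseteq U$. Let $V = U\oc \cap E'$, let $x \in U$ and $y \in V$, and put $c = \supp x \wedge \supp y$. Then
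\begin{equation} \label{fml:block}
(D_d x, y) = 0 \quad\text{for all $d \in B$.}
\end{equation}

(a) There is no atom below $c$.

Proof of (a): For an atom $a \leq c$, both $D_a x$ and $D_a y$ would be non-zero multiples of $D_a s$. Then $(D_a x, y) = (D_a x, D_a y) \neq 0$, contrary to (\ref{fml:block}).

(b) $c = 0$.

Proof of (b): Assume that $c \neq 0$ and let $\theta_n = x_n y_n X_n$. For almost all $\omega \in [c]$, we have $\theta_1(\omega) \neq 0$ and $v(\theta_n(\omega)) \to \infty$. Hence there are an $m$ and a box $[d_1, \ldots, d_r] \subseteq [c]$, where $r \geq m$, such that $v(\theta_n) > v(\theta_1)$ for all $n > m$ almost everywhere on this box.

We shrink the box by treating $n = 2, \ldots, r$ in turn. If $d_1 \wedge d_n \neq 0$, then by (a) this element splits into two disjoint non-zero parts, which we take as the new $d_1$ and $d_n$. In the end, $d_1$ is disjoint from $d_2, \ldots, d_r$. Almost everywhere on the resulting box, $(D_{d_1} x, y)$ is the sum of $\theta_1$ and of certain $\theta_n$ with $n > r$, and is thus non-zero. This contradicts (\ref{fml:block}).

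Let now $b = \bigvee_{x \in U} \supp x$. Then $U \subseteq D_b E'$, and $V \subseteq D_{b'} E'$ by (b). From $E' = U + V$, we conclude $U = D_b E'$.
\end{proof}

A {\it $\sigma$-additive state} on $\Cl(E)$ is a map $\mu$ to the real unit interval such that $\mu(E) = 1$ and $\mu(\bigvee_i U_i) = \sum_i \mu(U_i)$ for any countably many pairwise orthogonal $U_i$.

\begin{theorem} \label{thm:stateless}
There is an orthomodular space of rank $\aleph_0$ whose lattice has no $\sigma$-additive state.
\end{theorem}

\begin{proof}
Let $B$ be the algebra of regular open subsets of $\Reals$ and let $c_1, c_2, \ldots$ be the non-empty open intervals with rational end points. Each non-zero element of $B$ lies above some $c_n$. Hence $Y$ is separable and, by Proposition~\ref{prop:bases}(3), $E_B$ has rank $\aleph_0$.

By Lemma~\ref{lem:embedding}, a $\sigma$-additive state would induce a $\sigma$-additive probability measure $\mu$ on $B$. It is well known that there is none. Indeed, as $B$ is atomless, there are non-zero $d_n \leq c_n$ with $\mu(d_n) \leq 3^{-n}$. No $c_n$ is disjoint from $\bigvee_i d_i$, so this join is $1$ and we get $\mu(1) \leq \frac 1 2$.
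\end{proof}

\section{The failure of Parseval's identity}
\label{sec:Parseval}

A space with bases of different cardinalities cannot be of valued type. We shall now see that the failure does not depend on uncountable orthogonal sets. The reason is that a valuation of $K_B$ has to arrange the lengths of the vectors $D_b s$ in one fixed order, whereas their order in $L$ varies with $\omega$.

\begin{theorem} \label{thm:not-valued}
If $B$ is infinite, then $E_B$ is not of valued type.
\end{theorem}

\begin{proof}
Assume that (\ref{fml:Parseval}) holds with respect to an absolute value or a valuation $|\cdot|$ on $K_B$. Let $b_1, b_2, \ldots \in B$ be pairwise disjoint and non-zero. We put $z_i = D_{b_i} s$ and $\alpha_i = (z_i, z_i) = (s, z_i)$, so that
\[ \alpha_i(\omega) \;=\; \sum_{n \colon \omega_n \in b_i} X_n. \]
Applying (\ref{fml:Parseval}) to the projection of $s$ onto $\{z_1, z_2, \ldots\}\occ$, we see that $\sum_i \alpha_i$ converges. Hence the non-zero scalars $\alpha_i$ tend to $0$. After passing to a subsequence, we have $|\alpha_{i+1}| \leq |\alpha_i|$ for all $i$ and, in the case of an absolute value, also $\sum_i |\alpha_i| < \infty$. We define
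\[ g_i = \frac{\alpha_{i+1}}{\alpha_i} \, z_i, \qquad
\beta_i = (g_i,g_i) = \frac{\alpha_{i+1}^2}{\alpha_i}, \qquad
\sigma_m = \beta_1 + \ldots + \beta_m. \]
Since $|\beta_i| \leq |\alpha_i|$, the sequence $|\sigma_m|$ is bounded. Moreover, $\sigma_m = (h_m, h_m) \neq 0$, where $h_m = g_1 + \ldots + g_m$. Let
\[ r_m = \sigma_m^{-1} h_m, \qquad f_m = r_m - r_{m+1}. \]
Three statements will lead to a contradiction.

(a) $f_1, f_2, \ldots$ is an orthogonal sequence and $(r_1, f_m) = (f_m, f_m) = \sigma_m^{-1} - \sigma_{m+1}^{-1}$.

Proof of (a): For $l \leq m$, we have $(h_l, h_m) = \sigma_l$ and hence $(r_l, r_m) = \sigma_m^{-1}$. Thus $(r_l, f_m)$ equals $\sigma_m^{-1} - \sigma_{m+1}^{-1}$ if $l \leq m$, and $0$ if $l > m$. This implies the orthogonality and the formula. Furthermore, $f_m \neq 0$ because $\beta_{m+1} \neq 0$.

(b) For almost all $\omega$, the set $\{ v(\beta_i(\omega)) \colon i \in \Naturals \}$ has no lower bound in $\Gamma$.

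Proof of (b): Otherwise there are an $m$ and a box $[d_1, \ldots, d_l]$, where $l \geq m$, such that $v(\beta_i) \geq -\gamma_m$ for all $i$ almost everywhere on this box. Shrinking the box, we may assume that each $d_n$ meets at most one $b_i$. Then there is an $i$ such that $b_i$ and $b_{i+1}$ are disjoint from $d_1, \ldots, d_l$. On the box $[d_1, \ldots, d_l, b_{i+1}, b_i]$, we have $v(\alpha_{i+1}) = \gamma_{l+1}$ and $v(\alpha_i) = \gamma_{l+2}$. Hence $v(\beta_i) = 2\gamma_{l+1} - \gamma_{l+2} < -\gamma_m$, a contradiction.

(c) $r_1 \in \{f_1, f_2, \ldots\}\occ$.

Proof of (c): Let $y \in E_B$ be orthogonal to all $f_m$. Then $\lambda = (y, r_m)$ does not depend on $m$. Hence $(y, h_m) = \lambda \sigma_m$ for all $m$ and thus $(y, g_i) = \lambda \beta_i$ for all $i$. Assume that $\lambda \neq 0$. Then $\lambda$, $y$, and all $\beta_i$ are non-zero almost everywhere, and Lemma~\ref{lem:types} gives
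\[ 2v(\lambda(\omega)) + 2v(\beta_i(\omega)) \;\geq\; \nu(y(\omega)) + v(\beta_i(\omega)) \]
for all $i$ and almost all $\omega$. This makes $\nu(y(\omega)) - 2v(\lambda(\omega))$ a lower bound of the $v(\beta_i(\omega))$, contrary to (b). Therefore $(y, r_1) = \lambda = 0$.

By (c), we may apply (\ref{fml:Parseval}) to $r_1$ and the sequence $f_1, f_2, \ldots$. By (a), the partial sums are $\sigma_1^{-1} - \sigma_{m+1}^{-1}$, and they converge to $(r_1, r_1) = \sigma_1^{-1}$. Hence $\sigma_m^{-1} \to 0$. This is impossible because $|\sigma_m|$ is bounded.
\end{proof}

Taking a powerset for $B$, we obtain the theorem announced in the introduction.

\begin{theorem} \label{thm:main}
Let $\kappa$ be an infinite cardinal and let $p$ be a prime or $0$. Then there is an orthomodular space $E$ over a field of characteristic $p$ with the following properties:
\begin{enumerate}[{\rm(1)}]
\item $E$ is not of valued type, and $\Cl(E)$ is not isomorphic to the ortholattice of any space of valued type.
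\item The cardinalities of the bases of $E$ are exactly the cardinals $\lambda$ such that $\aleph_0 \leq \lambda \leq \kappa$.
\item If $p = 0$, then the scalar field has an order for which $E$ is positive definite.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k$ be the prime field of characteristic $p$, let $B$ be the powerset of $\kappa$, and let $E = E_B$. By Theorem~\ref{thm:orthomodular}, $E$ is orthomodular and infinite-dimensional. Property (1) holds by Theorem~\ref{thm:not-valued} and Lemma~\ref{lem:invariance}. The $\kappa$ atoms of $B$ are pairwise disjoint and the corresponding points are dense in $Y$, hence (2) follows from Proposition~\ref{prop:bases}. Property (3) is Proposition~\ref{prop:order}.
\end{proof}

\section{Conclusion}
\label{sec:Conclusion}

We set out to decide whether orthomodularity in infinite dimensions always comes from an absolute value or a valuation, and we have seen that it does not. For the foundations of quantum mechanics, this shows how much the orthonormal sequence in Sol\`er's theorem contributes. It cannot be replaced with a lower bound on the rank, however large, not even for positive definite forms over ordered fields. Without it, the lattice-theoretic axioms guarantee neither a dimension nor a single $\sigma$-additive state, and they allow any complete Boolean algebra as a block.

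We have not classified the orthomodular spaces. Our examples are still built from Keller's space, and we do not know whether every non-classical infinite-dimensional orthomodular space can be represented by maps into spaces of valued type. Nor do we know whether there is a non-classical one whose scalar field admits no non-trivial valuation satisfying the Cauchy--Schwarz inequality of Lemma~\ref{lem:types}.

\end{document}
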